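# MIMO Gaussian broadcast channels with confidential messages for any number of receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu, Poor and Shamai proved that the secrecy capacity region of the two-receiver MIMO Gaussian broadcast channel under a matrix power constraint is a rectangle: both users attain their wiretap capacities at once. We treat $K$ receivers, with each message kept secret from the coalition of all other receivers. A set of users can attain their wiretap capacities simultaneously if and only if certain explicit eigenspaces are pairwise orthogonal. For $K=2$ this always holds. For $K\ge3$ it fails for almost every channel in which two users have positive capacity. Nevertheless, for every channel and every $K$, all users can simultaneously come within half a bit per receive antenna of their wiretap capacities, and no constant below one fifth of a bit is possible. For an arbitrary family of eavesdropping coalitions we determine the region to within one bit per receive antenna.

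## 1. Model and previous results

Logarithms are natural, so one bit is $\log 2$. A transmitter with $t$ antennas serves $K\ge 2$ receivers:
$$Y_k=H_kX+Z_k,\qquad H_k\in\mathbb R^{r_k\times t}.$$
The noises are standard Gaussian and independent across receivers and time. The messages $W_k$ are independent and uniform on sets of size $\lceil e^{nR_k}\rceil$. The encoder may randomize and must satisfy
$$\frac1n\sum_{i=1}^nX[i]X[i]^{\mathsf T}\preceq S. \tag{1}$$
Receiver $k$ must decode $W_k$ with vanishing error probability. A subscript $L\subseteq[K]$ denotes a tuple, $-k$ denotes $[K]\setminus\{k\}$, and $R(L)=\sum_{k\in L}R_k$.

Let $\mathcal T$ be a family of subsets of $[K]$ containing $\emptyset$. Its members are the coalitions that may pool their observations. We require
$$I(W_{T^c};Y_T^n)=o(n)\qquad(T\in\mathcal T). \tag{2}$$
Let $\mathcal C_{\mathcal T}$ be the closure of the set of achievable rate vectors. Our main case is **full collusion**, where the nonempty coalitions are the sets $-k$. Its region is written $\mathcal C$. If the nonempty coalitions are the singletons, there is no collusion. For $K=2$ both cases are the model of [1].

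Our converses need (1) only in expectation. Our codes satisfy (1) surely, and both their error probabilities and their unnormalized leakages $I(W_{T^c};W_T,Y_T^n)$ vanish exponentially.

**Two receivers.** Extending the single-antenna-receiver case [2], Liu, Liu, Poor and Shamai [1] proved that $\mathcal C=[0,C_1]\times[0,C_2]$, where $C_k$ is the MIMO wiretap capacity found in [3, 4]. A common message was added in [5, 6]. Goldfeld and Permuter [7] solved the case of one common, one private and one confidential message. Other coding schemes were studied in [8, 9].

**More receivers.** The capacity region is known when the messages are hidden only from an external eavesdropper [10]. That model has no confidentiality between users. For full collusion, Geraci et al. [11, 12] obtained achievable sum rates by linear precoding. To my knowledge, it was not known when the theorem of [1] holds for $K\ge3$, and no constant-gap description of the region was available.

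## 2. Results

Put
$$G_k=H_kS^{1/2},\qquad A_k=G_k^{\mathsf T}G_k,\qquad A_L=\sum_{k\in L}A_k,\qquad A=A_{[K]}.$$
Substituting $X=S^{1/2}X'$, we work throughout with the channels $G_k$ and the constraint matrix $I$. This is also valid for singular $S$, since (1) confines $X$ to the range of $S$.

For $B,B'\succeq0$, let $\phi_1\ge\dots\ge\phi_t>0$ be the generalized eigenvalues of $(I+B,I+B')$, and define
$$c(B,B')=\tfrac12\sum_i\log\max(\phi_i,1).$$
The wiretap capacity of user $k$ against all the others is $C_k=c(A_k,A_{-k})$ [1, Theorem 3].

Define
$$M=I+\tfrac12A,\qquad D_k=\tfrac12M^{-1/2}(A_k-A_{-k})M^{-1/2}.$$
Then
$$I+A_k=M^{1/2}(I+D_k)M^{1/2},\qquad I+A_{-k}=M^{1/2}(I-D_k)M^{1/2}. \tag{3}$$
So the eigenvalues of $D_k$ lie in $(-1,1)$. Writing $D_k^+$ for the positive part of $D_k$, we have
$$C_k=\tfrac12\log\det(I+D_k^+)-\tfrac12\log\det(I-D_k^+). \tag{4}$$
Let $E_k$ be the range of $D_k^+$ and $\Pi_k$ the orthogonal projection onto it. Thus $C_k>0$ exactly when $E_k\neq0$. In that case let $d_k$ be the smallest positive eigenvalue of $D_k$. Matrix norms are operator norms.

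**Theorem 1 (exact criterion).** Let $L\subseteq[K]$. The region $\mathcal C$ contains a point with $R_k=C_k$ for all $k\in L$ if and only if the spaces $E_k$, $k\in L$, are pairwise orthogonal. In particular,
$$\mathcal C=\prod_{k=1}^K[0,C_k]\quad\Longleftrightarrow\quad \Pi_j\Pi_k=0\ \text{ for all }j\ne k.$$
Moreover, if $j\neq k$ and $C_j,C_k>0$, then every $R\in\mathcal C$ satisfies
$$R_j+R_k\le C_j+C_k-\frac{3\,\|\Pi_j\Pi_k\|^2}{8\,(2+1/d_j+1/d_k)}. \tag{5}$$

For $K=2$ we have $D_2=-D_1$, so $E_1\perp E_2$ automatically. The main theorem of [1] is therefore the case $K=2$ of Theorem 1.

**Theorem 2 (two receivers are exceptional).** Fix $K\ge3$, any antenna numbers, and $S\succ0$. For Lebesgue-almost every $(H_1,\dots,H_K)$, no two users with positive wiretap capacities can attain them simultaneously.

The loss is nevertheless bounded by a universal constant. For disjoint $L,T$ put
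$$f(L|T)=\tfrac12\log\frac{\det(I+A_T+A_L)}{\det(I+A_T)},\qquad f_k=f(\{k\}\mid -k).$$
For $X\sim N(0,I)$ we have $f(L|T)=I(X;Y_L|Y_T)=\frac12\log\det\operatorname{Cov}(Y_L|Y_T)$. Also $f_k=c(A,A_{-k})\ge C_k$. Define the polytope
$$\mathcal P_{\mathcal T}=\{R\ge0:\ R(L)\le f(L|T)\text{ for all }T\in\mathcal T,\ L\subseteq T^c\}.$$

**Theorem 3 (constant gap).** The following hold for all $K$, all channel matrices and all $S\succeq0$.

**(a)** Under full collusion,
$$\prod_k\Big[0,\big(f_k-\tfrac{r_k}2\log2\big)^+\Big]\ \subseteq\ \mathcal C\ \subseteq\ \prod_k[0,C_k]\ \subseteq\ \prod_k[0,f_k].$$

**(b)** For every $\mathcal T$ we have $\mathcal C_{\mathcal T}\subseteq\mathcal P_{\mathcal T}$. If $R\in\mathcal P_{\mathcal T}$, then $((R_k-\gamma r_k)^+)_k\in\mathcal C_{\mathcal T}$, where
$$\gamma=\min\{\log2,\ \tfrac12\log(1+1/\lambda)\}.$$
Here $\lambda$ is the smallest eigenvalue of $HSH^{\mathsf T}$, $H$ is the stacked channel matrix, and $1/0=\infty$.

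**(c)** Measured from $f_k$, the constant of half a bit per antenna in (a) is the best possible. Measured from $C_k$, it cannot be replaced by a constant below one fifth of a bit.

The gap in (b) tends to zero as $\lambda\to\infty$. So the region is determined up to $o(1)$ when $H$ has full row rank and $S=pS_0$ with $S_0\succ0$ and $p\to\infty$.

**Methods.** The converse for $K=2$ needs only single-user bounds. For larger $K$ we need a bound that couples the users. We obtain it by routing all the single-user comparisons through two common auxiliary receivers. It is sharp enough to give Theorem 1 because, by (3), all the pairs $(A_k,A_{-k})$ have the same midpoint. Auxiliary receivers are a converse technique developed by Gohari and Nair [13]. Other borrowed ideas are credited where they are used.

## 3. Outer bounds

For $B\succeq0$ let $O_B=(B^{1/2}X[i]+Z[i])_{i\le n}$, with fresh standard Gaussian noise. We use three standard consequences of the sufficiency of $G^{\mathsf T}Y$ in the channel $Y=GX+Z$.

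- The channel to $Y_L^n$ is equivalent to the channel to $O_{A_L}$.
- A pair $(O_B,O_{B'})$ with independent noises is equivalent to $O_{B+B'}$.
- If $B\preceq B'$, then $O_B$ is a degraded version of $O_{B'}$.

The next lemma is a conditional form of the wiretap converse. Its proof is the channel enhancement of [3, 4].

**Lemma 4.** Suppose $(V,V',X^n)$ is independent of the noises and $\frac1n\sum_i\mathbb E X[i]X[i]^{\mathsf T}\preceq I$. Then
$$I(V;O_B|V')-I(V;O_{B'}|V')\le n\,c(B,B').$$

*Proof.* Choose an invertible $Q$ with $I+B'=Q^{\mathsf T}Q$ and $I+B=Q^{\mathsf T}\operatorname{diag}(\phi_i)Q$. Put $\Delta=Q^{\mathsf T}\operatorname{diag}((\phi_i-1)^+)Q$. Then $\Delta\succeq0$ and $B\preceq B'+\Delta$. Hence the left side is at most
$$I(V;O_\Delta|O_{B'},V')\le h(O_\Delta|O_{B'})-\tfrac{nt}2\log(2\pi e). \tag{6}$$

Estimate $O_\Delta[i]$ from $O_{B'}[i]$ by the linear estimator that is optimal for input $N(0,I)$. The error's second-moment matrix is an affine, order-preserving function of the input's second-moment matrix. Its time average is therefore at most $I+\Delta^{1/2}(I+B')^{-1}\Delta^{1/2}$. By the Gaussian entropy bound and concavity of $\log\det$, the right side of (6) is at most
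$$\frac n2\log\frac{\det(I+B'+\Delta)}{\det(I+B')}=n\,c(B,B').\qquad\square$$

**Proposition 5.** We have $\mathcal C_{\mathcal T}\subseteq\mathcal P_{\mathcal T}$ and $\mathcal C\subseteq\prod_k[0,C_k]$. Moreover, for all $R\in\mathcal C$, $L\subseteq[K]$ and $B,B'\succeq0$,
$$R(L)\le c(B,B')+\sum_{k\in L}\big[c(A_k,B)+c(B',A_{-k})\big]. \tag{7}$$

*Proof.* For $T\in\mathcal T$ and $L\subseteq T^c$, Fano's inequality and (2) give
$$nR(L)\le I(W_L;Y^n_{L\cup T})-I(W_L;Y_T^n)+o(n).$$
Lemma 4 gives $R(L)\le c(A_{L\cup T},A_T)=f(L|T)$. Under full collusion, the same argument with the pair $Y_k^n,Y_{-k}^n$ gives $R_k\le C_k$.

For (7), let $V_k=(W_j)_{j\in L,\,j<k}$. Since $V_k$ is decodable from $Y_{-k}^n$,
$$I(W_k;Y_{-k}^n|V_k)\le I(W_k;Y_{-k}^n)+H(V_k|Y_{-k}^n)=o(n).$$
Fano's inequality and two applications of Lemma 4 now give
$$\begin{aligned}
nR_k&\le I(W_k;Y_k^n|V_k)-I(W_k;Y_{-k}^n|V_k)+o(n)\\
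&\le I(W_k;O_B|V_k)-I(W_k;O_{B'}|V_k)+n\,c(A_k,B)+n\,c(B',A_{-k})+o(n).
\end{aligned}$$
Sum over $k\in L$. By the chain rule the information terms add up to $I(W_L;O_B)-I(W_L;O_{B'})$. This is at most $n\,c(B,B')$ by Lemma 4. $\square$

The gain in (7) comes from paying $c(B,B')$ only once for the whole set $L$.

## 4. A coding lemma

The next lemma is a $K$-user form of the double-binning bound [14]. We prove it by the random-binning method of Yassaee, Aref and Gohari [15].

**Lemma 6.** Let $\mathcal A\subseteq[K]$. Let $(X,(U_k)_{k\in\mathcal A})$ be centered, jointly Gaussian and independent of the channel noises, with $\operatorname{Cov}X\preceq I$ and $\operatorname{Cov}U_{\mathcal A}\succ0$. Suppose $R_k>0$ on $\mathcal A$, $R_k=0$ elsewhere, and
$$R(L)\le h(U_L|U_{T\cap\mathcal A},Y_T)-\sum_{k\in L}h(U_k|Y_k) \tag{8}$$
for all $T\in\mathcal T$ and nonempty $L\subseteq\mathcal A\setminus T$. Then $R\in\mathcal C_{\mathcal T}$.

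*Proof.* Decrease the positive rates slightly, so that (8) is strict. By continuity we may then scale $X$ down slightly, so that $\operatorname{Cov}X\prec I$.

*Quantization.* Write $V_T=(U_{T\cap\mathcal A},Y_T)$. The right side of (8) equals
$$\sum_{k\in L}I(U_k;Y_k)-D\Big(P_{U_LV_T}\,\Big\|\,\prod_{k\in L}P_{U_k}\times P_{V_T}\Big).$$
Replace each $U_k$ by a fine finite quantization, leaving $X$ unchanged. The divergence does not increase, and the informations change arbitrarily little. We may thus assume that the $U_k$ take finitely many values and that (8) holds strictly with Shannon entropies. Choose $\varepsilon>0$ so that, with $R_k'=H(U_k|Y_k)+\varepsilon$,
$$\sum_{k\in L}(R_k+R_k')<H(U_L|V_T)-2\varepsilon \tag{9}$$
for all the pairs $(L,T)$ in (8).

*Binning.* Draw $n$ independent copies of $(U_{\mathcal A},X,Y_{[K]})$. For each $k\in\mathcal A$, assign to each sequence $u_k^n$ an independent uniform label $(w_k,w_k')$, with rates $(R_k,R_k')$. Let $(W_k,W_k')$ be the label of $U_k^n$. Call a quantity *small* if its average over the labelling is exponentially small in $n$.

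Since $R_k'>H(U_k|Y_k)$, the Slepian–Wolf decoder recovers $U_k^n$, and hence $W_k$, from $(Y_k^n,W_k')$ with small error probability. The Chernoff bounds needed here and below hold with continuous side information $V$. Indeed, for finite-valued $U$, the variable $-\log p(U|V)$ is nonnegative, and $\mathbb E[1/p(U|V)]$ is at most the alphabet size.

*Independence of the labels.* Fix $T\in\mathcal T$ and a value $v$ of $V_T^n$. From the conditional law of $u=(u_k^n)_{k\in\mathcal A\setminus T}$, delete each $u$ for which
$$p(u_L|v)>e^{-n(H(U_L|V_T)-\varepsilon)}$$
for some nonempty $L\subseteq\mathcal A\setminus T$. The deleted mass, averaged over $v$, is small.

Let $m_L$ be the number of label tuples for the users in $L$, and put $m=m_{\mathcal A\setminus T}$. Let $\xi_b$ be the remaining mass that receives label tuple $b$. Its mean does not depend on $b$. Two tuples of sequences that agree exactly in the components $L$ both receive $b$ with probability $m_L/m^2$. For $L=\emptyset$ these two events are independent. Hence
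$$\operatorname{Var}\xi_b\le m^{-2}\sum_{L\ne\emptyset}m_L\,e^{-n(H(U_L|V_T)-\varepsilon)}.$$
By (9) and Cauchy–Schwarz, $\sum_b|\xi_b-\mathbb E\xi_b|$ is small. Thus, up to small total variation distance, the labels of the users in $\mathcal A\setminus T$ are jointly uniform and independent of $V_T^n$. Note that $V_T^n$ determines the labels of the users in $T\cap\mathcal A$.

*The code.* Now choose $(W,W')$ exactly uniformly and draw $X^n$ from its conditional law given these labels. Send zero if the labels have probability zero or if the drawn $X^n$ violates the power constraint. By the case $T=\emptyset$, and by Gaussian concentration with $\operatorname{Cov}X\prec I$, this changes the joint law by a small total variation distance.

So the decoding errors remain small. For each $T\in\mathcal T$, the distance of $W_{T^c}$ from being uniform and independent of $(W',W_T,Y_T^n)$ is also small. These quantities are averages over $W'$. We can therefore fix one labelling and one value of $W'$ for which they are all exponentially small. This defines a code with independent uniform messages.

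Finally, distance $\delta$ from uniformity and independence bounds the leakage by $\delta\log|\mathcal W|+h_2(\delta)$, where $\mathcal W$ is the alphabet of $W_{T^c}$ and $h_2$ is the binary entropy. Since $\log|\mathcal W|=O(n)$, the leakage vanishes exponentially. $\square$

**Corollary 7.** For Gaussian variables as in Lemma 6, put
$$g_k=h(U_k|U_{\mathcal A\setminus\{k\}},Y_{-k})-h(U_k|Y_k)\qquad(k\in\mathcal A),$$
and $g_k=0$ for $k\notin\mathcal A$. Then $(g_k^+)_k\in\mathcal C$.

*Proof.* Discard the users with $g_k\le0$. This only removes conditioning, so (8) holds for $T=-k$ with $R_k=g_k$. For $T=\emptyset$, (8) follows from $h(U_L)\ge\sum_{k\in L}h(U_k|U_{\mathcal A\setminus\{k\}},Y_{-k})$. $\square$

## 5. Proof of Theorem 1

### Orthogonality is sufficient

Let $\mathcal A=\{k\in L:E_k\ne0\}$. For $k\in\mathcal A$, let the columns of $V_k$ be an orthonormal basis of $E_k$ consisting of eigenvectors of $D_k$. Thus $D_kV_k=V_k\Lambda_k$ with $\Lambda_k$ positive and diagonal. Take
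$$X\sim N(0,I),\qquad U_k=V_k^{\mathsf T}M^{1/2}X.$$
By orthogonality, $\operatorname{Cov}U_{\mathcal A}\succ0$. By (3),
$$\operatorname{Cov}(M^{1/2}X|Y_k)=(I+D_k)^{-1},\qquad \operatorname{Cov}(M^{1/2}X|Y_{-k})=(I-D_k)^{-1}.$$
For distinct $j,k\in\mathcal A$ it follows that
$$\operatorname{Cov}(U_j,U_k|Y_{-k})=V_j^{\mathsf T}V_k(I-\Lambda_k)^{-1}=0.$$
So $U_k$ is independent of $U_{\mathcal A\setminus\{k\}}$ given $Y_{-k}$. Therefore
$$g_k=\tfrac12\log\det(I+\Lambda_k)-\tfrac12\log\det(I-\Lambda_k)=C_k,$$
and Corollary 7 gives the required point of $\mathcal C$.

### Orthogonality is necessary

It suffices to prove (5). We apply (7) with
$$B'=\tfrac12A,\qquad B=\tfrac12A+s\,M^{1/2}vv^{\mathsf T}M^{1/2},$$
where $v$ is a unit vector and $s\ge0$. Put $\ell=\log(1+s)$. Generalized eigenvalues are invariant under congruence, so
$$c(B,B')=\ell/2,\qquad c(B',A_{-k})=-\tfrac12\log\det(I-D_k^+). \tag{10}$$
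The remaining term of (7) is bounded as follows.

**Lemma 8.** Suppose $E_k\ne0$ and $s\le d_k$. Put $\kappa_k=d_k/(1+d_k)$. Then
$$2c(A_k,B)\le\log\det(I+D_k^+)-\ell\,v^{\mathsf T}\Pi_kv+\frac{\ell^2}{4\kappa_k}.$$

*Proof.* Drop the index $k$ from $D,\Pi,d,\kappa$, and let $m=\dim E_k$. The relevant $\phi_i$ are the generalized eigenvalues of $(I+D,\ I+svv^{\mathsf T})$. By the min–max principle,
$$\phi_m\ge\frac{1+d}{1+s}\ge1,\qquad \phi_i\le1\quad(i>m).$$
Let $V$ have orthonormal columns with the same span as the top $m$ generalized eigenvectors. Put $\Pi'=VV^{\mathsf T}$ and $\theta=\|\Pi-\Pi'\|$. Then
$$2c(A_k,B)=\log\det(I+V^{\mathsf T}DV)-\log(1+s\,v^{\mathsf T}\Pi'v). \tag{11}$$
By concavity of the logarithm,
$$\log(1+s\,v^{\mathsf T}\Pi'v)\ge\ell\,v^{\mathsf T}\Pi'v\ge\ell\,(v^{\mathsf T}\Pi v-\theta). \tag{12}$$

Let $F=(D^+(I+D^+)^{-1})^{1/2}$, so that $\kappa\Pi\preceq F^2\prec I$. Using $D\preceq D^+$ and Sylvester's determinant identity,
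$$\begin{aligned}
\det(I+V^{\mathsf T}DV)&\le\det\big(I+(D^+)^{1/2}\Pi'(D^+)^{1/2}\big)\\
&=\det(I+D^+)\,\det\big(I-F(I-\Pi')F\big).
\end{aligned}$$
The projections $\Pi,\Pi'$ have equal rank, so $\|\Pi(I-\Pi')\|=\theta$: both quantities are the sine of the largest principal angle. Hence
$$\|F(I-\Pi')F\|=\|(I-\Pi')F^2(I-\Pi')\|\ge\kappa\theta^2.$$
Since $0\preceq F(I-\Pi')F\prec I$, we obtain
$$\log\det(I+V^{\mathsf T}DV)\le\log\det(I+D^+)-\kappa\theta^2. \tag{13}$$
Substitute (12) and (13) into (11), and use $\ell\theta-\kappa\theta^2\le\ell^2/(4\kappa)$. $\square$

Now let $\rho=\|\Pi_j\Pi_k\|\le1$. Choose unit vectors $x\in E_j$ and $y\in E_k$ with $x^{\mathsf T}y=\rho$, and put $v=(x+y)/\|x+y\|$. Then
$$v^{\mathsf T}(\Pi_j+\Pi_k)v\ge(v^{\mathsf T}x)^2+(v^{\mathsf T}y)^2=1+\rho.$$

Let $\omega=1/\kappa_j+1/\kappa_k=2+1/d_j+1/d_k$, and choose $s$ so that $\ell=\rho/\omega$. For $i\in\{j,k\}$ we have $\ell\le\kappa_i\le\log(1+d_i)$, so Lemma 8 applies to both users. Combining it with (7), (10) and (4) gives
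$$R_j+R_k\le C_j+C_k+\tfrac12\Big(\ell-\ell(1+\rho)+\frac{\ell^2\omega}4\Big)=C_j+C_k-\frac{3\rho^2}{8\omega}.$$
This is (5).

The statement about the whole box follows because $\mathcal C\subseteq\prod_k[0,C_k]$ and $\mathcal C$ is closed under decreasing rates. $\square$

## 6. Proof of Theorem 2

By Theorem 1 and symmetry, it suffices to show that the channels for which $E_1,E_2$ are nonzero and orthogonal form a null set. This set is semialgebraic. It is empty for $t=1$, so assume $t\ge2$. As $S\succ0$, we may use the $G_k$ as coordinates.

Put $P_i=I+A_i$ for $i=1,2$. Let $G_*\in\mathbb R^{m\times t}$ be the stack of $G_3,\dots,G_K$, where $m\ge1$, and put $F=G_*^{\mathsf T}G_*$.

For almost every $(G_1,G_2)$, all generalized eigenvalues of $(P_1,P_2)$ other than $1$ are simple. To see this, let $q=\min(t,r_1+r_2)$. Since $P_1-P_2$ has rank at most $q$, the expression $\det(P_1-\mu P_2)/(\mu-1)^{t-q}$ is a polynomial in $\mu$ and the channel entries. Its discriminant in $\mu$ is not identically zero: take $q$ rows on distinct coordinate axes with distinct positive lengths, and all other rows zero.

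Fix such a pair $(G_1,G_2)$. By Fubini's theorem it suffices to show that the exceptional $G_*$ form a null set.

Suppose $E_1,E_2$ are nonzero and orthogonal. Take eigenvectors $v_i\in E_i$ of $D_i$, scaled so that $b_i=M^{-1/2}v_i$ is a unit vector. By (3), there are $\phi_1,\phi_2>1$ with
$$P_1b_1=\phi_1(P_2+F)b_1,\qquad P_2b_2=\phi_2(P_1+F)b_2. \tag{14}$$
Also by (3), the vectors $P_1b_1$ and $(P_2+F)b_1$ are multiples of $M^{1/2}v_1$, and $P_2b_2$ is a multiple of $M^{1/2}v_2$. Thus $v_1\perp v_2$ implies
$$b_2^{\mathsf T}P_1b_1=b_2^{\mathsf T}P_2b_1=b_2^{\mathsf T}Fb_1=0. \tag{15}$$

*Case 1: $b_1$ or $b_2$ is a generalized eigenvector of $(P_1,P_2)$.* By symmetry suppose $P_1b_1=\mu P_2b_1$. By (14) and $F\succeq0$, we have $\mu\ge\phi_1>1$. So $b_1$ belongs to a finite set that does not depend on $G_*$. Also by (14), $Fb_1$ is a multiple of $P_2b_1$. For a fixed nonzero $w\perp P_2b_1$ this gives $w^{\mathsf T}G_*^{\mathsf T}G_*b_1=0$, a nontrivial polynomial equation in $G_*$. This case contributes a null set.

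*Case 2: neither is.* Then (14) forces $G_*b_1\ne0$ and $G_*b_2\ne0$. These two vectors are orthogonal by (15), so $m\ge2$. The vectors $P_1b_1,P_2b_1$ are linearly independent and orthogonal to $b_2$, so $t\ge3$. The possible parameters $(b_1,b_2,\phi_1,\phi_2)$ therefore lie in a semialgebraic set of dimension at most
$$(t-1)+(t-3)+2=2t-2.$$

Fix these parameters. By (15), $b_1,b_2$ are linearly independent; extend them to a basis $b_1,\dots,b_t$. The vectors $G_*b_i$ determine $G_*$. Equation (14) prescribes $Fb_1$ and $Fb_2$, hence all inner products of the $G_*b_i$ with $G_*b_1$ and $G_*b_2$.

The orthogonal pair $(G_*b_1,G_*b_2)$ has prescribed nonzero lengths, so it has $2m-3$ degrees of freedom. Each other $G_*b_i$ has $m-2$. Hence the exceptional $G_*$ in this case form a semialgebraic set of dimension at most
$$(2t-2)+(2m-3)+(t-2)(m-2)=mt-1.$$
This set is null. $\square$

## 7. Proof of Theorem 3

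The outer bounds are in Proposition 5. Let $G$ be the stack of all the $G_k$, and put $\Gamma=GG^{\mathsf T}=HSH^{\mathsf T}$.

### Part (a)

Let $N=(I+\Gamma)^{-1}$, so that $0\prec N\preceq I$. Take $U=(U_1,\dots,U_K)$, with $U_k\in\mathbb R^{r_k}$, and set
$$U\sim N(0,\Sigma),\qquad \Sigma=(N-\tfrac12N^2)^{-1},\qquad X=G^{\mathsf T}NU.$$
The precoder is regularized channel inversion, as in [11]. Here, however, its inputs are correlated across users. We have
$$N\Sigma N=(\Gamma+\tfrac12I)^{-1}\preceq2N,\qquad \operatorname{Cov}X=G^{\mathsf T}(\Gamma+\tfrac12I)^{-1}G\preceq I.$$
The stacked output is $Y=(I-N)U+Z$.

Fix $k$, and let $\beta=N_{kk}$ be the $k$th diagonal block of $N$. Its inverse is the corresponding Schur complement of $I+\Gamma$, so $f_k=-\frac12\log\det\beta$. Since $U-Y=NU-Z$,
$$\operatorname{Cov}(U_k|Y_k)\preceq\operatorname{Cov}(U_k-Y_k)\preceq I+2\beta. \tag{16}$$

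Given $U_{-k}$, the inverse covariance of $U_k$ is $(\Sigma^{-1})_{kk}=\beta-\frac12(N^2)_{kk}$. Observing $Y_{-k}$ as well amounts to observing $-N_{-k,k}U_k+Z_{-k}$. This adds $N_{k,-k}N_{-k,k}=(N^2)_{kk}-\beta^2$ to the inverse covariance. As $N^2\preceq N$,
$$\operatorname{Cov}(U_k|U_{-k},Y_{-k})^{-1}=\beta-\beta^2+\tfrac12(N^2)_{kk}\preceq\beta(\tfrac32I-\beta). \tag{17}$$

For every real $b$ we have $(\frac32-b)(1+2b)=2-2(b-\frac12)^2\le2$. So (16) and (17) give
$$g_k\ge f_k-\tfrac12\log\det\big[(\tfrac32I-\beta)(I+2\beta)\big]\ge f_k-\tfrac{r_k}2\log2.$$
Corollary 7 completes the proof of (a).

### Part (b)

Let $R\in\mathcal P_{\mathcal T}$ and $\mathcal A=\{k:R_k>\gamma r_k\}$. Write $r(L)=\sum_{k\in L}r_k$. By Lemma 6, it suffices to make the right side of (8) at least $f(L|T)-\gamma r(L)$ for all relevant $L,T$. We take $X\sim N(0,I)$ and give one choice of $U$ for each term in the minimum defining $\gamma$.

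*The constant $\log2$.* Let $U_k=G_kX+Z_k'$, with independent standard Gaussian $Z_k'$. This choice is familiar from distributed decode–forward without secrecy [16]. Then $\operatorname{Cov}(U_k|Y_k)\preceq2I$, and
$$\begin{aligned}
\operatorname{Cov}(U_L|U_{T\cap\mathcal A},Y_T)&\succeq I+G_L(I+2A_T)^{-1}G_L^{\mathsf T}\\
&\succeq\tfrac12\big(I+G_L(I+A_T)^{-1}G_L^{\mathsf T}\big)=\tfrac12\operatorname{Cov}(Y_L|Y_T).
\end{aligned}$$
The right side of (8) is thus at least $f(L|T)-r(L)\log2$.

*The constant $\frac12\log(1+1/\lambda)$, for $\lambda>0$.* Let $U_k=G_kX$, so that $\operatorname{Cov}U=\Gamma\succ0$ and $\operatorname{Cov}(U_k|Y_k)\preceq I$. We have $\Gamma\succeq(1+1/\lambda)^{-1}(I+\Gamma)$. Since Schur complements are monotone,
$$\operatorname{Cov}(U_L|U_{T\cap\mathcal A},Y_T)\succeq\operatorname{Cov}(G_LX|G_TX)\succeq(1+1/\lambda)^{-1}\operatorname{Cov}(Y_L|Y_T).$$
The right side of (8) is thus at least $f(L|T)-\frac12r(L)\log(1+1/\lambda)$. This proves (b).

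### Part (c)

Take $K=2$, $t=1$, $H_1=H_2=1$ and $S=p$. Then $\mathcal C=\{0\}$, while $f_k=\frac12\log\frac{1+2p}{1+p}$ tends to half a bit as $p\to\infty$. This proves the first claim.

For the second, let $K\ge3$ and $t=K-1$. Let $u_1,\dots,u_K\in\mathbb R^t$ be unit vectors forming a regular simplex, so that $\sum_ku_ku_k^{\mathsf T}=(K/t)I$. Take single-antenna receivers $H_k=\sqrt t\,u_k^{\mathsf T}$ and $S=pI$. Then
$$A_k=tp\,u_ku_k^{\mathsf T}\preceq tpI,\qquad A_{-k}=KpI-A_k\succeq pI,\qquad C_k=C:=\tfrac12\log\frac{1+tp}{1+p}.$$
Apply (7) with $B=tpI$ and $B'=pI$. All terms in the sum vanish, and $c(B,B')=tC$. Hence
$$\sum_kR_k\le(K-1)\,C. \tag{18}$$
At every point of $\mathcal C$, some user therefore loses at least $C/K$. For $K=5$, $C$ tends to one bit as $p\to\infty$, so this loss tends to one fifth of a bit. $\square$

## 8. Consequences and limits

**The bound (7) can be tight to first order when the region is not a box.** In the simplex example, take independent $U_k\sim N(0,t/K)$ and the normalized input $X=\sum_ku_kU_k$, which has covariance $I$. As $p\to0$,
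$$g_k=I(U_k;Y_k)-I(U_k;Y_{-k}|U_{-k})=\frac{t(t-1)p}{2K}+O(p^2).$$
Since $C=(t-1)p/2+O(p^2)$, Corollary 7 and (18) show that the secrecy sum capacity is $(K-1)C+O(p^2)$. A box would give $KC$.

**Total power.** Under $\frac1n\sum_i\|X[i]\|^2\le P$, the inclusions in Theorem 3(a,b) hold after taking unions over $S\succeq0$ with $\operatorname{tr}S\le P$. The inner bounds are immediate. For the outer bounds, pass to a subsequence of codes whose average second-moment matrices converge to some $S$. Apply Proposition 5 with $S+\varepsilon I$, and let $\varepsilon\to0$.

Comparing $S=(P/t)I$ with $S=PI$ and dividing by $\frac12\log P$ gives the secure degrees-of-freedom region for every coalition family:
$$\{\delta\ge0:\ \delta(L)\le\operatorname{rank}H_{L\cup T}-\operatorname{rank}H_T\ \text{ for all }T\in\mathcal T,\ L\subseteq T^c\}.$$

**What remains open.** When the spaces $E_k$ are not orthogonal, we determine $\mathcal C$ only up to the stated gaps. The best universal loss relative to the $C_k$ lies between one fifth and one half of a bit per receive antenna, and we do not determine its value.

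## References

1. R. Liu, T. Liu, H. V. Poor, S. Shamai, "Multiple-input multiple-output Gaussian broadcast channels with confidential messages," arXiv:0903.3786.
2. R. Liu, H. V. Poor, "Secrecy capacity region of a multi-antenna Gaussian broadcast channel with confidential messages," arXiv:0709.4671.
3. T. Liu, S. Shamai, "A note on the secrecy capacity of the multiple-antenna wiretap channel," *IEEE Trans. Inf. Theory*, 2009.
4. R. Bustin, R. Liu, H. V. Poor, S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, 2009.
5. R. Liu, T. Liu, H. V. Poor, S. Shamai, "MIMO Gaussian broadcast channels with confidential and common messages," arXiv:1001.2806.
6. E. Ekrem, S. Ulukus, "Capacity region of Gaussian MIMO broadcast channels with common and confidential messages," arXiv:1002.5026.
7. Z. Goldfeld, H. H. Permuter, "MIMO Gaussian broadcast channels with common, private and confidential messages," arXiv:1608.06057.
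8. A. Khina, Y. Kochman, A. Khisti, "The MIMO wiretap channel decomposed," arXiv:1509.01822.
9. S. A. A. Fakoorian, A. L. Swindlehurst, "On the optimality of linear precoding for secrecy in the MIMO broadcast channel," arXiv:1304.4627.
10. E. Ekrem, S. Ulukus, "The secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel," arXiv:0903.3096.
11. G. Geraci, M. Egan, J. Yuan, A. Razi, I. B. Collings, "Secrecy sum-rates for multi-user MIMO regularized channel inversion precoding," arXiv:1207.5063.
12. G. Geraci, R. Couillet, J. Yuan, M. Debbah, I. B. Collings, "Large system analysis of linear precoding in MISO broadcast channels with confidential messages," arXiv:1304.5850.
13. A. Gohari, C. Nair, "Outer bounds for multiuser settings: the auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.
14. R. Liu, I. Marić, P. Spasojević, R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: secrecy rate regions," arXiv:cs/0702099.
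15. M. H. Yassaee, M. R. Aref, A. Gohari, "Achievability proof via output statistics of random binning," arXiv:1203.0730.
16. S. H. Lim, K. T. Kim, Y.-H. Kim, "Distributed decode–forward for relay networks," *IEEE Trans. Inf. Theory*, 2017.
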